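\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\var{\mathrm{var}}
\def\odd{\mathrm{odd}}
\def\even{\mathrm{even}}

\title[Osculating spaces and polyhedral subdivisions]
{Osculating spaces of the positive Grassmannian and polyhedral subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plabic graphs parametrize the positive Grassmannian and are dual to
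subdivisions induced by 2-dimensional cyclic projections of a hypersimplex.
Postnikov asked what geometric object corresponds to such subdivisions in
higher dimension $d$. We show that they govern the osculating spaces of the
positive Grassmannian of order up to $d/2$. Every subdivision glues the bundle
of osculating spaces out of the same bundles over smaller Grassmannians.
For $d=2m$, the Pl\"ucker coordinates at the vertices of a fine subdivision
form a basis of the $m$-jets of Pl\"ucker coordinates at every point of the
positive Grassmannian. Their Wronskian is, up to sign, the product of the
Pl\"ucker coordinates at the interior vertices. This formula holds for all
$2m$-separated collections of maximum size.
\end{abstract}

\maketitle

\section{Introduction}

A reduced plabic graph gives a coordinate system on the positive Grassmannian
$Gr^{>0}(k,n)$, see \cite{Pos1}. Its faces are labelled by $k(n-k)+1$ subsets
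of $\{1,\dots,n\}$, and the Pl\"ucker coordinates with these labels form a
{\it cluster\/} \cite{Sco}. The collections of labels are exactly the maximal
{\it weakly separated collections\/} \cite{LZ,OPS}.
Postnikov \cite{Pos2} placed these objects in convex geometry. He identified
plabic graphs, and the more general Grassmannian graphs, with subdivisions of a
polygon induced by a {\it cyclic projection\/} of the hypersimplex $\Delta_{kn}$.
Subdividing the polygon then amounts to assembling the positive Grassmannian
from smaller ones.

Cyclic projections exist in every dimension $d$, and the subdivisions they
induce form a poset $\omega(k,n,d)$. These posets contain the triangulations of
cyclic polytopes and the sections of the zonotopal tilings that make up the
{\it higher Bruhat orders\/} \cite{MS,Zie}. The last section of \cite{Pos2} asks
for ``higher positive Grassmannians,'' that is, for geometric objects related to
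$\omega(k,n,d)$ as $Gr^{>0}(k,n)$ is related to $\omega(k,n,2)$.

The combinatorial side of this question is well developed.
Oppermann and Thomas \cite{OT} described triangulations of even-dimensional
cyclic polytopes by non-intertwining collections and found a tropical exchange
relation for them. Galashin \cite{Gal} and Galashin and Postnikov \cite{GP}
described zonotopal tilings by {\it separated collections.}
Danilov, Karzanov, and Koshevoy \cite{DKK} studied weak separation in higher
dimensions, and McMahon and Williams \cite{MW} studied non-intertwining
collections as higher analogues of Pl\"ucker clusters.
Olarte and Santos \cite{OS} determined the homotopy type of $\omega(k,n,2)$ and
found subdivisions in odd dimension that do not come from zonotopal tilings.
On the algebraic side, the closest work is that of Dimakis and Korepanov
\cite{DK,Kor}. They attach linear maps to flips and obtain solutions of odd
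polygon equations parametrized by a Grassmannian. As far as we know, no
property of the Pl\"ucker coordinates in a higher separated collection has been
found that would replace the property of being a cluster.

\medskip

In this paper we give such a property. It concerns the {\it derivatives\/} of
Pl\"ucker coordinates. The derivatives of order at most $m$ at a point $V$ of the
Grassmannian span the {\it osculating space\/} $O^m(V)$, of dimension
$$
N_m(k,n)=\sum_{j=0}^m\binom kj\binom{n-k}j .
$$
We show that every fine subdivision in $\omega(k,n,2m)$ has exactly this many
vertices, and that they form a $2m$-separated collection
(Theorem~\ref{th:subdivisions}). Our main result, Theorem~\ref{th:wronskian},
computes the {\it Wronskian\/} of any $2m$-separated collection $\cF$ of this
size. In elementary terms, it says that the $k\times k$ minors of any
$n\times n$ matrix $g$ with determinant $1$ satisfy
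$$
\det\big(\Delta_{K,I}(g)\big)_{|K\setminus[k]|\le m,\ I\in\cF}
\;=\;\pm\prod_{I\in\cF\text{ interior}}\Delta_{[k],I}(g).
$$
Here $[k]=\{1,\dots,k\}$, and a set is {\it interior\/} if it consists of more
than $m$ cyclic intervals. For $m=1$ this is the known Jacobian of a Pl\"ucker
cluster, which expresses the canonical form of the positive Grassmannian,
cf.~\cite{ABCGPT,GSV}. For $m\geq\min(k,n-k)$ it is the Sylvester--Franke theorem.

It follows that each fine subdivision of dimension $2m$ gives coordinates on
$O^m(V)$ for all $V\in Gr^{>0}(k,n)$. We take the bundle of these spaces as the
{\it higher positive Grassmannian\/} $Gr_m^{>0}(k,n)$. We then prove that every
subdivision in $\omega(k,n,d)$, for every $d\ge 2m$, glues $Gr_m^{>0}(k,n)$ out
of the higher positive Grassmannians of its cells (Theorem~\ref{th:gluing}).

Several combinatorial devices come from earlier work. The induction in
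Section~\ref{sec:separated} is a linear version of the counting arguments in
\cite{LZ,OT,DKK}. The tops of tiles in Section~\ref{sec:coordinates} appear in
\cite{DKK}, and the ordering of tiles in Section~\ref{sec:gluing} follows
Rambau \cite{Ram}. The curves in Section~\ref{sec:curves} are suggested by the
Poisson structure of \cite{GSV}.

The question in \cite{Pos2} is informal, and it may have other answers. Ours is
a vector bundle, with coordinate changes that are linear in the fibers. We do
not settle the generalized Baues problem for $\omega(k,n,d)$
\cite[Problem~10.3]{Pos2}. Our results hold for all subdivisions, whether or not
they are connected by flips or come from zonotopal tilings.

\section{Osculating spaces and Wronskians}

Fix integers $1\le k\le n-1$ and $m\ge0$. Let $\binom{[n]}k$ be the set of
$k$-element subsets of $[n]$, and let $e_I=\sum_{i\in I}e_i$. For a field $\F$,
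we identify $\Lambda^k\F^n$ with the space of vectors
$y=(y_I)_{I\in\binom{[n]}k}$. If the rows of a $k\times n$ matrix $A$ span
$V\in Gr(k,n)$, their wedge product is the {\it Pl\"ucker vector\/}
$\Delta=(\Delta_I(A))$ of $V$. The positive Grassmannian $Gr^{>0}(k,n)$ consists
of the real subspaces that have a Pl\"ucker vector with positive coordinates.

\begin{definition}
The {\it $m$-th osculating space\/} $O^m(V)\subset\Lambda^k\F^n$ is the span of
the products $v_1\wedge\dots\wedge v_k$ in which all but at most $m$ factors
belong to $V$.
\end{definition}

Let $g$ be an invertible matrix whose first $k$ rows span $V$. Let $g_K$ be the
wedge product of the rows $g_i$, $i\in K$. Its coordinates are the minors
$\Delta_{K,I}(g)$. The $g_K$ with $|K\setminus[k]|\le m$ form a basis of
$O^m(V)$, so $\dim O^m(V)=N_m(k,n)$.

Subspaces near $V$ are spanned by vectors $g_i+\sum_{j>k}z_{ij}g_j$, $i\in[k]$.
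The coefficient of $g_K$ in their wedge product is, up to sign, a minor of
$(z_{ij})$ of size $|K\setminus[k]|$. Hence a linear form $\sum x_Iy_I$ vanishes
on $O^m(V)$ if and only if $\sum x_I\Delta_I$ vanishes to order greater than $m$
at $V$. So we can regard the restriction of $y_I$ to $O^m(V)$ as the
{\it $m$-jet\/} of $\Delta_I$.

Two properties are clear from the definition. For an invertible linear map $b$
of $\F^n$, and for any linear map $R$ acting on $\Lambda^k\F^n$ as a derivation,
\begin{equation}
\label{eq:action}
b\,O^m(V)=O^m(bV),\qquad R\cdot O^{m-1}(V)\subset O^m(V).
\end{equation}
We also need restriction to smaller Grassmannians. For $X\subset Y\subset[n]$
with $|X|<k<|Y|$, let $y|_{[X,Y]}=(y_{X\cup K})$, where $K$ ranges over the
subsets of $Y\setminus X$ of size $k-|X|$.

\begin{lemma}
\label{lem:restriction}
Let $\Delta$ be a Pl\"ucker vector of $V$ with no zero coordinates. Then
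$\Delta|_{[X,Y]}$ is a Pl\"ucker vector of a subspace
$V'\subset\F^{Y\setminus X}$, and $y\mapsto y|_{[X,Y]}$ maps $O^m(V)$ onto $O^m(V')$.
\end{lemma}

\begin{proof}
It is enough to remove one element $i$. For $[X,Y]=[\emptyset,[n]\setminus i]$,
the restriction is induced by the projection $\F^n\to\F^{[n]\setminus i}$, which
is injective on $V$, and the claim is clear. For $[X,Y]=[\{i\},[n]]$, choose $g$
so that the $i$-th coordinate is $1$ in the row $g_1$ and $0$ in all other rows.
Contraction with $e_i^*$ sends $g_K$ to $g_{K\setminus1}$ if $1\in K$, and to $0$
otherwise. So it maps $O^m(V)$ onto $O^m(V\cap\ker e_i^*)$. The restriction is
this contraction followed by a change of sign of $e_1,\dots,e_{i-1}$.
\end{proof}

\begin{definition}
Let $\cF\subset\binom{[n]}k$ have $N_m(k,n)$ elements. Complete a $k\times n$
matrix $A$ of rank $k$ to a matrix $g$ with determinant $1$. The
{\it Wronskian\/} of $\cF$ is
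$$
W_\cF(A):=\det\big(\Delta_{K,I}(g)\big)_{|K\setminus[k]|\le m,\ I\in\cF}\,,
$$
for some fixed ordering of the rows and columns.
\end{definition}

It is nonzero exactly when the $m$-jets of the $\Delta_I$, $I\in\cF$, are linearly
independent at $V$. Set
$$
p_m(k,n):=\binom{k-1}m\binom{n-k-1}m.
$$

\begin{lemma}
\label{lem:degree}
The Wronskian does not depend on the completion $g$. It is a polynomial in the
entries of $A$ with integer coefficients, homogeneous of degree $p_m(k,n)$ in
each row.
\end{lemma}

\begin{proof}
Multiply $g$ on the left by a block lower triangular matrix with diagonal blocks
$B$ and $D$ of sizes $k$ and $n-k$, where $\det B\det D=1$. The basis $(g_K)$
changes by a block triangular matrix with diagonal blocks
$\Lambda^{k-j}B\otimes\Lambda^jD$, for $0\le j\le m$. So the determinant is
multiplied by the power of $\det B$ with exponent
$$
\sum_{j=0}^m\left[\binom{k-1}j\binom{n-k}j-\binom kj\binom{n-k-1}{j-1}\right]
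=\sum_{j=0}^m(p_j-p_{j-1})=p_m,
$$
where $p_j=p_j(k,n)$ and $p_{-1}=0$. This gives independence of the completion
and homogeneity. If $\Delta_J(A)\ne0$, we can complete $A$ by the vectors $e_j$,
$j\notin J$, with one of them multiplied by $\pm1/\Delta_J$. Thus
$W_\cF\in\Z[A][\Delta_J^{-1}]$ for every $J$. Distinct minors are coprime, so
$W_\cF\in\Z[A]$.
\end{proof}

\section{Separated collections}
\label{sec:separated}

For $z\in\R^n$, let $\var(z)$ be the number of sign changes in the
{\it cyclic\/} sequence $z_1,\dots,z_n$, with zeros omitted. It is always even.

\begin{definition} {\rm cf.~\cite{GP,DKK}} \
Two subsets $I,J\subset[n]$ are {\it $2m$-separated\/} if $\var(e_I-e_J)\le2m$.
Equivalently, there are no $c_1<\dots<c_{2m+2}$ that belong alternately to
$I\setminus J$ and $J\setminus I$. A collection is {\it $2m$-separated\/} if any
two of its members are. A subset is {\it frozen\/} if it is a union of at most
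$m$ cyclic intervals, and {\it interior\/} otherwise.
\end{definition}

For $m=1$ and subsets of the same size, this is weak separation. A frozen set is
$2m$-separated from every set. For $j\ge1$, the number of $k$-element sets with
exactly $j$ maximal cyclic intervals is
$$
\frac nj\binom{k-1}{j-1}\binom{n-k-1}{j-1}
=\binom kj\binom{n-k}j-p_j+p_{j-1}.
$$
So there are $N_m(k,n)-p_m(k,n)$ frozen sets in $\binom{[n]}k$.

\begin{theorem}
\label{th:generic}
Let $\cF\subset\binom{[n]}k$ be $2m$-separated, and let $\F$ be an algebraically
closed field. For generic $V$, the coordinates $y_I$, $I\in\cF$, are linearly
independent on $O^m(V)$. In particular, $|\cF|\le N_m(k,n)$.
\end{theorem}

\begin{proof}
Independence is an open condition on the irreducible variety $Gr(k,n)$, so it is
enough to find one such $V$. We use induction on $m$ and, for fixed $m$, on
$\sum_{I\in\cF}\sum_{i\in I}i$. The claim is clear for $|\cF|\le1$, which
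includes the case $m=0$.

Otherwise there is an $i<n$ such that some member of $\cF$ contains $i+1$ but not
$i$. For any set $I$ with this property, let $sI=(I\setminus\{i+1\})\cup\{i\}$.
For all other sets let $sI=I$. Define
$$
\cF'=\{sI\mid I\in\cF\},\qquad \cD=\{I\in\cF\mid sI\ne I\text{ and }sI\in\cF\}.
$$

The collection $\cF'$ is $2m$-separated. Indeed, the entries of $e_{sI}-e_{sJ}$ in
positions $i,i+1$ do not have opposite signs, and they have the same sum as the
corresponding entries of $e_I-e_J$. So $\var(e_{sI}-e_{sJ})\le\var(e_I-e_J)$.

The collection $s\cD$ is $(2m-2)$-separated. Indeed, for distinct $I,J\in\cD$, the
vector $e_{sI}-e_{sJ}=e_I-e_J$ has zeros in positions $i,i+1$. The vectors
$e_I-e_{sJ}$ and $e_{sI}-e_J$ are obtained by putting $(-1,1)$ and $(1,-1)$ in
these positions. One of them has two more sign changes than $e_I-e_J$, and both
have at most $2m$.

By induction, we can choose $V$ so that the coordinates indexed by $\cF'$ are
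independent on $O^m(V)$ and those indexed by $s\cD$ are independent on
$O^{m-1}(V)$. Let $R$ be the linear map with $Re_i=e_{i+1}$ and $Re_j=0$ for
$j\ne i$. Then $(R\cdot y)_I=y_{sI}$ if $sI\ne I$, and $(R\cdot y)_I=0$ otherwise.

We claim that the coordinates indexed by $\cF'\sqcup\cD$ are independent on
$O^m(V)$. Suppose that $f=\sum_{I\in\cF'\sqcup\cD}x_Iy_I$ vanishes on $O^m(V)$.
By \eqref{eq:action}, the form $f\circ R=\sum_{I\in\cD}x_Iy_{sI}$ vanishes on
$O^{m-1}(V)$. So $x_I=0$ for $I\in\cD$, and then also for $I\in\cF'$.

Now let $V_t=(1+tR)V$, and identify $O^m(V_t)$ with $O^m(V)$ by
\eqref{eq:action}. The coordinate $y_I$ becomes $y_I+ty_{sI}$ if $sI\ne I$, and
is unchanged otherwise. So for $t\neq0$ the coordinates indexed by $\cF$ span the
same space as the forms
$$
y_I\quad(sI=I\text{ or }I\in\cD),\qquad\qquad
y_{sI}+t^{-1}y_I\quad(\text{all other }I\in\cF).
$$
At $t^{-1}=0$ these are the coordinates indexed by $\cF'\sqcup\cD$. Hence they are
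independent for all but finitely many $t$.
\end{proof}

We call a $2m$-separated collection in $\binom{[n]}k$ {\it maximum\/} if it has
$N_m(k,n)$ elements. Such a collection contains all frozen sets, since otherwise
we could add one. So it has exactly $p_m(k,n)$ interior members.

\section{Curves on Pl\"ucker divisors and the Wronskian formula}
\label{sec:curves}

\begin{theorem}
\label{th:wronskian}
For every maximum $2m$-separated collection $\cF\subset\binom{[n]}k$, we have
$$
W_\cF=\pm\prod_{I\in\cF\ \mathrm{interior}}\Delta_I .
$$
\end{theorem}

\begin{example}
\label{ex:37}
Let $(k,n,m)=(3,7,2)$. Then $N_m=31$, and $28$ of the $35$ triples are frozen.
The frozen triples together with $135$, $136$, $146$ form a maximum collection.
The theorem says that a certain $31\times31$ determinant of $3\times3$ minors
equals $\pm\Delta_{135}\Delta_{136}\Delta_{146}$.
\end{example}

To show that $\Delta_I$ divides the Wronskian, we use a curve in the divisor
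$\Delta_I=0$. Let $Z_I$ be the set of complex $k\times n$ matrices
$A=(a_1,\dots,a_n)$ of rank $k$ whose columns $a_b$, $b\in I$, have rank $k-1$.
It is open and dense in the irreducible hypersurface $\Delta_I=0$.

For $A\in Z_I$ with row span $V$, there is a nonzero vector $v\in V$ that vanishes
on $I$, and a nontrivial relation $\sum_{b\in I}\phi_ba_b=0$. Both are unique up
to scalars. Define the matrix $A(t)$ by
$$
a_b(t)=a_b\quad(b\in I),\qquad
a_c(t)=a_c+t\,v_c\sum_{b\in I,\ b>c}\phi_b\,a_b\quad(c\notin I).
$$
Each row $x$ of $A$ is replaced by $x+tRx$, where
$(Rx)_c=v_c\sum_{b\in I,\,b>c}\phi_bx_b$. Hence the coefficient $\Delta^{(r)}$ of
$t^r$ in the Pl\"ucker vector of $A(t)$ belongs to $O^r(V)$. Clearly
$\Delta_I(A(t))=0$.

The next statement shows that these curves detect separation.

\begin{proposition}
\label{prop:curve}
Let $J\in\binom{[n]}k$ satisfy $\var(e_I-e_J)=2r>0$. Then $\Delta_J(A(t))$ has
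degree at most $r-1$ in $t$. For generic $A\in Z_I$, the degree is exactly $r-1$.
\end{proposition}

\begin{proof}
First we check that the Pl\"ucker vector of $A(t)$ does not change if we shift the
order on $[n]$ cyclically in the definition of $R$. Move the first element $j$ to
the end. If $j\notin I$, then $Rx$ changes by $-v_j(\sum_b\phi_bx_b)\,e_j$, which
is zero for $x\in V$. If $j\in I$, then $Rx$ changes by $\phi_jx_j\,v$. We have
$Rv=0$ for every order. So if we take a basis of $V$ that contains $v$, the other
vectors $x+tRx$ change by multiples of $v=v+tRv$, and the wedge product is the same.

Thus we may assume that the symmetric difference of $I$ and $J$ consists of
nonempty blocks
$$
B_1<C_1<B_2<C_2<\dots<B_r<C_r,\qquad B_s\subset I\setminus J,\quad C_s\subset J\setminus I.
$$
The minor $\Delta_J(A(t))$ contains the columns $a_b$ with $b\in I\cap J$. By
column operations we remove the corresponding terms from the other columns. Then
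the coefficient of $t$ in a column $c\in C_s$ is $v_cq_s$, where
$$
q_s=\sum_{b\in B_{s+1}\cup\dots\cup B_r}\phi_b\,a_b .
$$
Since $q_r=0$, the matrix of coefficients of $t$ has rank at most $r-1$. This
proves the bound.

Locally on $Z_I$, the vectors $v$ and $\phi$ can be chosen as regular functions of
$A$. So it remains to attain the bound at one point. Choose $b_s\in B_s$ and
$c_s\in C_s$. Match the remaining elements $b$ of $I\setminus J$ with the remaining
elements $\bar b$ of $J\setminus I$. Let $A$ have the rows
$$
v=e_{c_1}+\dots+e_{c_r},\qquad e_{b_s}-e_{b_1}\ \ (2\le s\le r),\qquad
e_b+e_{\bar b},\qquad e_j\ \ (j\in I\cap J).
$$
Then $A\in Z_I$, and $\phi$ is the indicator vector of $\{b_1,\dots,b_r\}$. The map
$R$ sends $e_{b_s}-e_{b_1}$ to $e_{c_1}+\dots+e_{c_{s-1}}$ and kills the other
rows. Hence $\Delta_J(A(t))=\pm t^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wronskian}]
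Let $I\in\cF$ be interior, and let $A\in Z_I$ be generic. By
Proposition~\ref{prop:curve}, the vector $\Delta^{(m)}\in O^m(V)$ has zero
coordinates at all $J\in\cF$.

This vector is nonzero. Indeed, choose $m+1$ of the maximal cyclic intervals of
$I$, and move the last element of each one step forward. The resulting set $J$
has $\var(e_I-e_J)=2m+2$, so $\Delta^{(m)}_J\ne0$.

Thus $W_\cF$ vanishes on the hypersurface $\Delta_I=0$, and $\Delta_I$ divides
$W_\cF$. The collection has $p_m(k,n)$ interior members, and their minors are
distinct irreducible polynomials. By Lemma~\ref{lem:degree}, $W_\cF$ is a constant
multiple of their product. The constant is an integer, because the product is a
primitive polynomial. By Theorem~\ref{th:generic}, it is nonzero in every
characteristic. So it is $\pm1$.
\end{proof}

\begin{corollary}
\label{cor:basis}
Let $\cF$ be a maximum $2m$-separated collection, and let $V\in Gr^{>0}(k,n)$.
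\begin{enumerate}
\item The map $O^m(V)\to\R^\cF$, $y\mapsto(y_I)_{I\in\cF}$, is an isomorphism.
In particular, a nonzero linear combination of the $\Delta_I$, $I\in\cF$, vanishes
to order at most $m$ at $V$.
\item On $O^m(V)$, every $y_J$ is a linear combination of the $y_I$, $I\in\cF$. The
coefficients are polynomials in the Pl\"ucker coordinates divided by the product
of the interior $\Delta_I$, $I\in\cF$.
\item Up to sign, the volume form $\bigwedge_{I\in\cF}(y_I/\Delta_I)$ on $O^m(V)$
does not depend on $\cF$. Its value on the basis $(g_K)$ is
$\pm\prod_{I\ \mathrm{frozen}}\Delta_I^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (3) follow at once from the theorem. Part (2) is Cramer's rule. The
numerators are Wronskians, and they are polynomials in the Pl\"ucker coordinates
because they are $SL_k$-invariant.
\end{proof}

For $m=1$, the form in (3) is $\bigwedge_{I\in\cF}d\log\Delta_I$, the canonical form
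on the cone over the positive Grassmannian.

\section{Cyclic projections of the hypersimplex}

Let $2\le d\le n-1$. A {\it cyclic projection\/} is a linear map
$\pi:\R^n\to\R^{d+1}$ given by a matrix $M=(u_1,\dots,u_n)$ with positive maximal
minors and with $(1,\dots,1)$ in its row span. An example is given by the
{\it moment curve\/} $u_i=(1,i,\dots,i^d)$. The {\it hypersimplex\/} $\Delta_{kn}$
is the section of $[0,1]^n$ by the hyperplane $\sum x_i=k$. Let
$Q=\pi(\Delta_{kn})$.

A {\it $\pi$-induced subdivision\/} \cite{BS} is a set of faces of $\Delta_{kn}$,
called {\it cells,} whose images are the maximal faces of a polyhedral subdivision
of $Q$, and which agree over the common faces of these images. The subdivisions
form the poset $\omega(k,n,d)$, see \cite[Sections 8 and 10]{Pos2}.

For $X\subset Y$, let $[X,Y]$ be the face of $[0,1]^n$ where $x_i=1$ on $X$ and
$x_i=0$ outside $Y$. The elements of $Y\setminus X$ are {\it free.} Every face of
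$\Delta_{kn}$ of positive dimension is the section of a unique such {\it cube\/}
with $|X|<k<|Y|$. It is a hypersimplex on the ground set $Y\setminus X$ with
parameter $h=k-|X|$, its {\it helicity.} We call the face a {\it tile\/} if it has
$d+1$ free elements, and a {\it wall\/} if it has $d$. The map $\pi$ is injective
on tiles, and the facets of tiles are walls. A subdivision is {\it fine\/} if all
its cells are tiles. These are the minimal elements of $\omega(k,n,d)$.

For a face $F$ with cube $[X,Y]$, let $r_i$ be the number of free elements greater
than $i$, and set
$$
\epsilon_i(F)=
\begin{cases}
(-1)^{r_i}&\text{if }i\notin Y,\\
-(-1)^{r_i}&\text{if }i\in X,\\
0&\text{if $i$ is free.}
\end{cases}
$$
Let $F$ be a wall with free elements $c_1<\dots<c_d$. The function
$\det(u_{c_1},\dots,u_{c_d},Mx)$ is constant on $F$. If we move a non-free
coordinate $x_i$ into the interval $(0,1)$, the function changes with the sign
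$\epsilon_i(F)$. We say that the tile obtained by making $i$ free lies
{\it above\/} or {\it below\/} $F$ according to this sign.

A wall is {\it outer\/} if all its nonzero signs are equal. The outer walls are
exactly the preimages of the facets of $Q$. Every fine subdivision $T$ is
{\it balanced\/} in the following sense.
\begin{itemize}
\item Each outer wall is a facet of exactly one tile of $T$.
\item Each of the other walls has as many tiles of $T$ above it as below it.
\end{itemize}
These conditions do not involve $\pi$.

For the moment curve, the tiles with all $\epsilon_i\ge0$ form a fine subdivision,
which we call {\it standard.} Indeed, for $n>d+1$ they are the preimages of the
lower facets for the projection of dimension $d+1$.

\begin{lemma}
\label{lem:cover}
Let $T$ be a balanced set of tiles. For every cyclic projection, the images of the
tiles cover $Q$ and have disjoint interiors.
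\end{lemma}

\begin{proof}
Count the tiles whose images contain a generic point of $Q$. This number does not
change when the point crosses images of walls inside $Q$. Next to a facet of $Q$
it equals $1$.
\end{proof}

For the rest of this section, let $d=2m\ge2$.

\begin{lemma}
\label{lem:kernel}
If $z\in\R^n$ satisfies $\sum z_i=0$ and $\var(z)\ge2m+2$, then $z$ lies in the
kernel of some cyclic projection.
\end{lemma}

\begin{proof}
Divide $[n]$ into $\var(z)$ cyclic intervals on which the sums of $z$ are nonzero
and alternate in sign. If there are more than $2m+2$ intervals, merge one with the
smallest absolute sum with its two neighbors. The sums are still nonzero and
alternating. So we can reduce to exactly $2m+2$ intervals. A cyclic shift of the
columns of a matrix with $2m+1$ rows preserves positivity of maximal minors. Hence
we may assume that these are ordinary intervals.

Let $P$ be the $(2m+2)\times n$ matrix that sums over the intervals. It has full
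rank and nonnegative minors. Let $G$ be the matrix $(q^{(i-j)^2})_{i,j\in[n]}$, for
small $q>0$, with columns rescaled to have sum $1$. All minors of $G$ are positive,
and $G$ tends to the identity as $q\to0$. By the Cauchy--Binet formula, all minors
of $PG$ are positive. Its column sums are $1$.

The vector $z'=PGz$ has sum zero, and for small $q$ its entries strictly alternate
in sign. By Cramer's rule there is a $(2m+1)\times(2m+2)$ matrix $M'$ with positive
maximal minors and kernel $\R z'$. Its row span contains $(1,\dots,1)$. Then
$M=M'PG$ is a cyclic projection and $Mz=0$.
\end{proof}

\begin{lemma}
\label{lem:points}
Let $x$ and $x'$ be points in tiles of a balanced set $T$. Then $\var(x-x')\le2m$.
\end{lemma}

\begin{proof}
Suppose that $\var(x-x')\ge2m+2$. This remains true after a small perturbation, so
we may assume that the points lie in the relative interiors of their tiles. By
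Lemma~\ref{lem:kernel}, they have the same image under some cyclic projection. By
Lemma~\ref{lem:cover}, the two tiles coincide. Then $x=x'$, a contradiction.
\end{proof}

Let $\gamma$ be a face with $2m+2$ free elements $c_1<\dots<c_{2m+2}$. The kernel of
$\pi$ on $\gamma$ is spanned by a vector that alternates in sign on the $c_j$. It
divides the facets of $\gamma$ into two {\it sides.} One side consists of the facets
$x_{c_j}=1$ for odd $j$ and $x_{c_j}=0$ for even $j$, and the other side consists of
the rest. The equations $x_{c_j}=1$ do not give facets if $h=1$, and the equations
$x_{c_j}=0$ do not if $h=2m+1$. A {\it flip\/} replaces one side by the other in a
fine subdivision.

\begin{lemma}
\label{lem:count}
Let $T$ be a balanced set of tiles. Let $0<\ell<n$ and $k-m<\ell\le k+m$. Then $T$
has exactly $\binom{\ell-1}m\binom{n-\ell}m$ tiles with $|X|=\ell-m-1$.
\end{lemma}

\begin{proof}
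Orient all tiles by a cyclic projection, and regard $T$ as a cellular chain in
$\Delta_{kn}$. Its boundary is the sum of the outer walls, whatever $T$ is. Since
$\Delta_{kn}$ is contractible, the difference of two balanced sets is a linear
combination of boundaries of faces $\gamma$ as above. Such a boundary is the
difference of the two sides of $\gamma$, and the two sides have equally many tiles
of each helicity. So we may assume that $T$ is the standard subdivision.

In a standard tile, the free elements divide the rest of $[n]$ into $2m+2$ possibly
empty gaps, which lie alternately in $X$ and outside $Y$. So we count the ways to
write each of $\ell-m-1$ and $n-\ell-m$ as an ordered sum of $m+1$ nonnegative
integers.
\end{proof}

\section{Subdivisions as coordinate systems}
\label{sec:coordinates}

Let $m\ge1$, and let $T\in\omega(k,n,2m)$ be a fine subdivision. For $0<\ell<n$ with
$|\ell-k|\le m$, let $\cF_\ell(T)\subset\binom{[n]}\ell$ consist of the frozen sets
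and the sets $Z$ such that $X\subset Z\subset Y$ for the cube $[X,Y]$ of some tile of $T$.

The collection $\cF_k(T)$ is the vertex set of $T$. Indeed, for a frozen set $I$
there is a polynomial of degree at most $2m$ that is positive on $I$ and negative on
$[n]\setminus I$. So for the moment curve, $e_I$ is the only point over a vertex of
$Q$, and it lies in a tile by Lemma~\ref{lem:cover}. The vertices of outer walls are
frozen, so the interior sets are the vertices over the interior of $Q$.

\begin{theorem}
\label{th:subdivisions}
{\rm (1)} Each $\cF_\ell(T)$ is a maximum $2m$-separated collection. Hence it gives
coordinates on $O^m(V)$ for every $V\in Gr^{>0}(\ell,n)$.

\smallskip

{\rm (2)} The subdivision $T$ is determined by the collections $\cF_\ell(T)$.

\smallskip

{\rm (3)} Consider a flip in a face with cube $[X,X\cup C]$, where
$C=\{c_1<\dots<c_{2m+2}\}$. Let $C_\odd$ and $C_\even$ consist of the $c_j$ with odd
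and even $j$. The flip exchanges $X\cup C_\odd$ and $X\cup C_\even$ and makes no other
change in the collections. For $\ell=|X|+m+1$, the coordinates on $O^m(V)$ change by
the {\it exchange relation}
\begin{equation}
\label{eq:exchange}
\sum_{K\subset C,\ |K|=m+1}(-1)^{\sum_{c_j\in K}j}\;
\Delta_{X\cup(C\setminus K)}\;y_{X\cup K}=0 .
\end{equation}
\end{theorem}

For $m=1$, the relation \eqref{eq:exchange} is the differential of the three-term
Pl\"ucker relation. The combinatorial statements are known for $m=1$
\cite{OPS,Gal,Pos2} and for $k=1$ \cite{OT}. For sections of zonotopal tilings,
compare \cite{GP,DKK}.

\begin{proof}
We use only that $T$ is balanced. The map $x\mapsto(1,\dots,1)-x$ preserves this
property. It replaces sets by their complements, $k$ by $n-k$, and the helicity $h$
of a tile by $2m+1-h$. So in (1) we may assume that $\ell\ge k$.

Let $Z$ be a vertex of the cube $[X,Y]$ of a tile of $T$, with $|Z|\ge k$. The segment
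from $e_X$ to $e_Z$ meets the tile in a point $x$ with support $Z$. If $Z'$ and $x'$
are obtained in the same way, then $x-x'$ is positive on $Z\setminus Z'$ and negative
on $Z'\setminus Z$. By Lemma~\ref{lem:points},
\begin{equation}
\label{eq:union}
\text{the union of the $\cF_\ell(T)$ over $\ell\ge k$ is $2m$-separated.}
\end{equation}

For a tile with free elements $c_0<\dots<c_{2m}$, define its {\it top\/} to be the set
$X\cup\{c_0,c_2,\dots,c_{2m}\}$. It has size $\ell=k+m+1-h$. We claim the following.

\smallskip

$(*)$ {\it If two different tiles have the same top, then the relative interiors of
their cubes contain points $x,x'$ with coordinate sum $\ell$ and $\var(x-x')\ge2m+2$.}

\smallskip

Take the moment curve. Let $\lambda$ be the vector supported on the free elements with
$\lambda_{c_i}=\prod_{j\ne i}(c_i-c_j)^{-1}$. Then $M\lambda=(0,\dots,0,1)$, and the
signs of $\lambda$ are $+,-,\dots,+$. If $Z$ is the top and $\delta>0$ is small, the
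point $x=e_Z-\delta\lambda$ lies in the relative interior of the cube. Define $x'$ in
the same way. The two tiles have different free sets, so $x-x'$ is a nonzero vector in
the kernel of $M$. It is orthogonal to all polynomials of degree at most $2m$, so it
has more than $2m$ sign changes. This proves $(*)$.

Two different tiles of $T$ cannot have the same top of size $\ell\ge k$. Otherwise take
$x,x'$ as in $(*)$. The tiles have the same helicity $h\le m+1$. Replace $x$ by
$e_X+\frac h{m+1}(x-e_X)$, and do the same with $x'$. The new points lie in the tiles.
The signs of $x-x'$ do not change. Indeed, a coordinate that is free in both tiles is
rescaled, and a coordinate that is free in just one of them stays in $(0,1)$. This
contradicts Lemma~\ref{lem:points}.

By Lemma~\ref{lem:count}, the tiles of $T$ thus have $\binom{\ell-1}m\binom{n-\ell}m$
different tops of size $\ell$. A top consists of at least $m+1$ maximal intervals in the
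linear order on $[n]$. If it is frozen, it has exactly $m+1$ of them and contains $1$
and $n$. Call such sets {\it special.} There are $\binom{\ell-1}m\binom{n-\ell-1}{m-1}$
special sets of size $\ell$. So the number of interior tops is at least
$$
\binom{\ell-1}m\left[\binom{n-\ell}m-\binom{n-\ell-1}{m-1}\right]=p_m(\ell,n).
$$
Hence $|\cF_\ell(T)|\ge N_m(\ell,n)$. Equality holds by Theorem~\ref{th:generic}, and
(1) follows from Corollary~\ref{cor:basis}. Equality also shows that the tops of size
$\ell$ are exactly the special sets and the interior members of $\cF_\ell(T)$.

To prove (2), let $T$ and $T'$ have the same collections, and let $\sigma$ be a tile of
$T$. By symmetry we may assume that $h\le m$, so that its top has size $\ell>k$. By the
last remark, $T'$ has a tile $\sigma'$ with the same top. Suppose that
$\sigma'\ne\sigma$. By $(*)$, there are $2m+2$ elements on which $x-x'$ strictly
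alternates in sign. Let $C^+$ and $C^-$ be the sets of those where it is positive and
negative.

Some vertex $Z$ of the cube of $\sigma$ contains $C^+$ and avoids $C^-$. At most $m+1$
free elements are forced into $Z$, and at most $m+1$ are forced out. So we can choose
$Z$ of size $\ell-1$ or $\ell$. In the same way, the cube of $\sigma'$ has a vertex $Z'$
of size $\ell-1$ or $\ell$ that contains $C^-$ and avoids $C^+$. The sets $Z$ and $Z'$ are
not $2m$-separated, which contradicts \eqref{eq:union}. So $T\subset T'$, and likewise
$T'\subset T$.

For (3), let $K\subset C$ satisfy $\big||X\cup K|-k\big|\le m$. If $K\ne C_\even$, then
$K$ contains an element of $C_\odd$ or misses an element of $C_\even$. For $h=1$ we have
$|K|\le m+1$, so the second alternative holds. For $h=2m+1$ we have $|K|\ge m+1$, so the
first one holds. In all cases $X\cup K$ is a vertex of the cube of a tile on the first
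side. Similarly, every $K\ne C_\odd$ appears on the second side. The sets $X\cup C_\odd$
and $X\cup C_\even$ are not $2m$-separated, so the flip exchanges them.

Finally, for $V'\in Gr(m+1,2m+2)$ with Pl\"ucker vector $\Delta'$, the space $O^m(V')$ is
the hyperplane $y\wedge\Delta'=0$. Now \eqref{eq:exchange} follows from
Lemma~\ref{lem:restriction}.
\end{proof}

\begin{example}
The standard subdivision in $\omega(1,7,4)$ is the triangulation of the cyclic polytope
with the simplices $12345$, $12356$, $12367$, $13456$, $13467$, $14567$. Their tops are
$135$, $136$, $137$, $146$, $147$, $157$. The collection $\cF_3(T)$ is the one in
Example~\ref{ex:37}.
\end{example}

\section{Higher positive Grassmannians}
\label{sec:gluing}

\begin{definition}
For $m\ge1$, the {\it higher positive Grassmannian\/} $Gr_m^{>0}(k,n)$ is the set of
pairs $(\Delta,y)$, where $\Delta$ is a positive Pl\"ucker vector of a point
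$V\in Gr^{>0}(k,n)$ and $y\in O^m(V)$.
\end{definition}

For $m=1$ this is the tangent bundle of the cone over $Gr^{>0}(k,n)$. We view $\Delta$
and $y$ as functions on the vertices of $\Delta_{kn}$. By Lemma~\ref{lem:restriction},
their restriction to a face with cube $[X,Y]$ is a point of the little higher positive
Grassmannian $Gr_m^{>0}(k-|X|,|Y\setminus X|)$.

\begin{theorem}
\label{th:gluing}
Let $d\ge2m$, and let $S\in\omega(k,n,d)$ be any subdivision. Restriction to the vertices
of the cells of $S$ is a bijection from $Gr_m^{>0}(k,n)$ onto the set of pairs of
functions on these vertices whose restriction to each cell belongs to the little higher
positive Grassmannian of that cell.
\end{theorem}

\begin{proof}
Let $\cG$ denote either the positive Pl\"ucker vectors or the higher positive
Grassmannians of order $m$. Call data on the vertices of $S$ {\it compatible\/} if its
restriction to each cell belongs to $\cG$. Call $S$ {\it good\/} if all compatible data
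extend uniquely to a point of $\cG$ on $\Delta_{kn}$.

Suppose that, for some $d\ge2$, all fine subdivisions of dimension $d$ are good, for all
hypersimplices and cyclic projections. We deduce two statements.

\smallskip

(a) {\it All subdivisions $S$ of dimension $d$ are good.}
Choose a fine subdivision $T_\gamma$ of each cell $\gamma$. The facets of $\pi(\gamma)$
are images of walls, which are not subdivided. So the $T_\gamma$ together form a fine
subdivision $T$. Compatible data $z$ on $S$ restrict to compatible data on $T$, which
have a unique extension $\tilde z$. On each cell $\gamma$, the points $z$ and $\tilde z$
of $\cG$ agree at the vertices of $T_\gamma$. So they agree on $\gamma$.

\smallskip

(b) {\it All fine subdivisions $T$ of dimension $d+1$ are good.}
The outer walls with nonnegative signs form the standard subdivision $L$ of dimension
$d$. Each of them is a facet of a tile of $T$. So compatible data $z$ on $T$ restrict to
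$L$, and this restriction has a unique extension $\tilde z$. We show that $z=\tilde z$ on
every tile.

Order the tiles by decreasing lexicographic order of the words
$(\epsilon_n,\dots,\epsilon_1)$. Suppose that $\sigma$ lies below a wall $F$ and $\tau$
lies above it, and that they are obtained by making $i$ and $j$ free. The two words first
differ in position $\max(i,j)$. There $\sigma$ and $\tau$ have the letters $0$ and $-1$ if
$i>j$, and the letters $1$ and $0$ if $i<j$. So $\sigma$ comes before $\tau$.

Now let $\tau$ be a tile of $T$. The facets that $\tau$ lies above form the standard
subdivision of dimension $d$ of the little hypersimplex $\tau$. Since $T$ is balanced,
each of them belongs to $L$ or is a facet of an earlier tile of $T$. By induction along
the order, $z=\tilde z$ on these facets. The standard subdivision of $\tau$ is good, so
$z=\tilde z$ on $\tau$.

\smallskip

First let $\cG$ be the positive Pl\"ucker vectors. The vertices of a fine subdivision of
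dimension $2$ form a maximal weakly separated collection. By \cite{Sco} and
\cite[Theorem~1.6]{OPS}, its Pl\"ucker coordinates form a cluster, and they map the
positive Pl\"ucker vectors bijectively onto $\R_{>0}^{k(n-k)+1}$. So these subdivisions
are good. By (a) and (b), all subdivisions of dimension at least $2$ are good.

Now let $\cG$ be the higher positive Grassmannians, and let $T$ be a fine subdivision of
dimension $2m$. Given compatible data $(\Delta,y)$, the function $\Delta$ extends uniquely
by the previous paragraph. Then $y$ extends uniquely by
Theorem~\ref{th:subdivisions}(1). So $T$ is good, and the theorem follows from (a) and (b).
\end{proof}

\begin{remark}
For $d=2m$, tiles impose no condition on $y$, and a fine subdivision is a coordinate
system on the fibers. For $d=2m+1$, each tile of helicity $m+1$ imposes the single
relation \eqref{eq:exchange}, and the other tiles impose none. The condition $d\ge2m$ is
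needed. If $m\le\min(k,n-k)$ and $m\geq 2$, then a fine subdivision of dimension $2m-2$
has $N_{m-1}(k,n)<N_m(k,n)$ vertices, which is too few to determine $y$.
\end{remark}

\section{Higher Bruhat orders and further questions}

A fine zonotopal tiling of the cyclic zonotope of dimension $2m+1$ is an element of a
higher Bruhat order \cite{Zie}. Its section at each height $k$ is a fine subdivision in
$\omega(k,n,2m)$. So its vertices give coordinates on the osculating bundles of order $m$
of all positive Grassmannians $Gr^{>0}(k,n)$ at once. All these coordinate systems live on
the same vector spaces. Hence the maps \eqref{eq:exchange} compose to the identity along
every closed sequence of flips. For $k=1$ in Theorem~\ref{th:subdivisions}, this is an
identity for flips of triangulations of cyclic polytopes, of the kind studied in
\cite{DK,Kor}.

The osculating bundle is also tangent to a nonlinear variety. The operators that replace
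$e_i$ by $e_j$, for $i\le k<j$, commute on $\Lambda^k\R^n$ and generate a graded algebra
$\mathcal{A}$. The vectors $c\exp(a)\,e_1\wedge\dots\wedge e_k$, with $c\ne0$ and
$a\in\mathcal{A}_1\oplus\dots\oplus\mathcal{A}_m$, form the cone over an open part of a
{\it truncation variety\/} of Faulstich, Sturmfels, and Sverrisd\'ottir \cite{FSS}. For
$m=1$ this variety is the Grassmannian. For $a\in\mathcal{A}_1$, the vector is a Pl\"ucker
vector of some $V$, and by \eqref{eq:action} the tangent space at this point is $O^m(V)$.
So the vertices of a fine subdivision in $\omega(k,n,2m)$ give local coordinates on this
cone at every positive Pl\"ucker vector. We make no claim that these coordinates are global.

For $m=1$, every separated collection is contained in a maximum one \cite{OPS}. This fails
for larger $m$, cf.~\cite{OT}. For example, for $(k,n,m)=(4,9,3)$ there are nine interior
sets, and the pairs that are not separated form a $9$-cycle. This cycle has maximal
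independent sets of sizes $3$ and $4$. For collections that cannot be extended to maximum
ones, Theorem~\ref{th:generic} gives only generic independence.

\begin{problem}
Does Theorem~\ref{th:generic} hold at every point of $Gr^{>0}(k,n)$? Equivalently, suppose
that a nonzero linear combination of Pl\"ucker coordinates vanishes to order greater than
$m$ at a point of $Gr^{>0}(k,n)$. Must it involve two sets that are not $2m$-separated?
\end{problem}

A positive answer would be a version of Descartes' rule of signs for the positive Grassmannian.

\begin{problem}
Let $\cF_\ell\subset\binom{[n]}\ell$, for $|\ell-k|\le m$, be maximum $2m$-separated
collections whose union is $2m$-separated. Do they come from a fine subdivision in
$\omega(k,n,2m)$?
\end{problem}

\end{document}
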